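\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.7cm,bottom=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\jx}{\langle x\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\title[Concentration at prescribed points]{Concentration at arbitrarily prescribed points for fractional Schr\"odinger equations with magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a magnetic field can hold the spikes of semiclassical states of a fractional Schr\"odinger equation at arbitrarily prescribed points. In $\R^3$, for a uniform field and a nondegenerate potential well along a generic closed curve, every configuration of $k\geq5$ points of the curve is attained by a family of $k$-spike solutions if and only if the Laplacian of the potential is constant on the curve. The same freedom holds for rotationally symmetric circular wells in every dimension $N\geq2$. In the plane, for $s<1/2$, a constant potential and a generic field, any $k\geq7$ points can be prescribed. The spikes are held by the quantization of the magnetic flux through the triangles that they form.
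\end{abstract}

\maketitle

\section{introduction}

This paper is concerned with the location of the spikes of solutions to
\begin{equation}\label{P}
\e^{2s}(-\Delta)^s_{A/\e}u+V(x)u=|u|^{p-2}u\quad\mbox{in }\R^N,
\end{equation}
where $\e>0$ is small, $s\in(0,1)$, $N\geq2$ and $2<p<2^*_s=2N/(N-2s)$. The fractional magnetic Laplacian \cite{DS,I} is
$$
(-\Delta)^s_Au(x)=\mathrm{p.v.}\int_{\R^N}\big(u(x)-e^{i\Theta(x,x')}u(x')\big)K(x-x')\,dx',\qquad
\Theta(x,x')=A\Big(\frac{x+x'}2\Big)\cdot(x-x'),
$$
where $K(z)=c_{N,s}|z|^{-N-2s}$ is normalized so that the symbol for $A=0$ is $|\xi|^{2s}$. For $s=\frac12$ it is a quantization of the relativistic kinetic energy $|\xi-A(x)|$.

The basic question about \eqref{P} is where its solutions can concentrate as $\e\to0$. For $s=1$ and $A=0$ it goes back to Floer and Weinstein \cite{FW}; see also \cite{DF}. Spikes lie at critical points of $V$, and on a nondegenerate critical hypersurface they lie at critical points of the restriction of $\Delta V$ \cite{LPY}. For $s=1$ and $A\neq0$, the results in \cite{BDP,CJS,CS,Ku,SS} lead to a similar picture: the electric potential selects the points, and the magnetic potential supplies a phase. A field of size $\e^{-2}$ does move the spikes, but it acts through its value at the concentration point \cite{DV}.

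For $s<1$ and $A=0$ we refer to \cite{Chen,DDW,FMV}. In the presence of a field, Ambrosio \cite{A1} combined the penalization of del Pino and Felmer with a Kato type inequality, and found solutions concentrating at the bottom $M$ of a local well of $V$. The number of such solutions is at least the category of $M$ \cite{A2,AD}. In all these statements the conclusion is the same as for $A=0$.

We show that nonlocality and the magnetic field together have an effect which is absent from these works. The field can hold several spikes at \emph{any} positions on the bottom of the well, with no balancing condition.

Let $U$ be the positive radial ground state of $(-\Delta)^sU+U=U^{p-1}$. We say that a family $(u_\e)$ of weak solutions of \eqref{P} \emph{has spikes at} $P_1,\dots,P_k$ if there are $C>0$ and points $P_{j,\e}\to P_j$, with $|P_{i,\e}-P_{j,\e}|/\e\to\infty$ for $i\neq j$, such that
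\begin{equation}\label{spikes}
\frac1{\e^{N}}\int_{\R^N}\Big(|u_\e|-\sum_{j=1}^kU\Big(\frac{x-P_{j,\e}}\e\Big)\Big)^2dx\to0,\qquad
|u_\e(x)|\leq\sum_{j=1}^k\frac{C\e^{N+2s}}{\e^{N+2s}+|x-P_{j,\e}|^{N+2s}}.
\end{equation}

We begin with a uniform field,
\begin{equation}\label{unif}
A(x)=\tfrac b2(-x_2,x_1,0,\dots,0),\qquad b\neq0,
\end{equation}
and we write $\Pi x=(x_1,x_2)$. The following conditions on $V$ will be used.
\begin{itemize}
\item[$(V_1)$] $V$ is smooth, bounded together with all its derivatives, and $V_1=\inf V>0$.
\item[$(V_2)$] There is a smooth simple closed curve $M$ on which $V=1$, $\nabla V=0$, and $D^2V$ is positive definite in the normal directions.
\item[$(V_3)$] No arc of $M$ is mapped by $\Pi$ into a conic, that is, into a level set of a nonconstant polynomial of degree at most two.
\end{itemize}
The value $1$ in $(V_2)$ is a normalization, and the well is only required to be a local one. Our main result is the following.

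\begin{thm}\label{thm1}
Let $N\in\{2,3\}$ and $s\in(0,1)$, and assume \eqref{unif} and $(V_1)$--$(V_3)$. Suppose that $\Delta V$ is constant on $M$, or that $N+2s<3$. Then, for every $k\geq5$ and all $P_1,\dots,P_k\in M$, there is a family of solutions of \eqref{P}, defined for all small $\e$, with spikes at $P_1,\dots,P_k$.

Moreover, there is $c>0$ such that, for all small $\e$, \eqref{P} has at least $c\,\e^{-k}$ solutions with pairwise distinct moduli and with $\e^{-N}\int|u|^p=k\int U^p+o(1)$.
\end{thm}

The theorem applies, for instance, when $V=1+\mathrm{dist}(x,M)^2$ near an analytic knot $M\subset\R^3$ whose projection is not contained in a conic. No symmetry is needed. The category of $M$ is two, whereas the number of solutions at a fixed limiting energy grows like $\e^{-k}$ or faster. The hypothesis on $\Delta V$ cannot be dropped.

\begin{thm}\label{thm2}
Let $N+2s>3$, and assume \eqref{unif}, $(V_1)$ and $(V_2)$. If a family of solutions, defined along a sequence $\e\to0$, has spikes at distinct points $P_1,\dots,P_k\in M$, then each $P_j$ is a critical point of $\Delta V|_M$.
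\end{thm}

Thus in $\R^3$, under $(V_1)$--$(V_3)$ and for every $s\in(0,1)$, all configurations of $k\geq5$ points of $M$ are attained if and only if $\Delta V$ is constant on $M$. Theorem \ref{thm2} is the fractional magnetic counterpart of a result of Luo, Peng and Yan \cite{LPY}, and it rests on their idea of a local Pohozaev identity.

Circles are excluded by $(V_3)$. If the well is symmetric, they can be treated in every dimension.

\begin{thm}\label{thm3}
Let $N\geq2$ and $s\in(0,1)$, and assume \eqref{unif}, $(V_1)$ and $(V_2)$. Suppose that $V$ is invariant under the rotations of the $(x_1,x_2)$-plane and that $M$ is an orbit. Then, for every $k\geq5$ and all $P_1,\dots,P_k\in M$, there is a family of solutions of \eqref{P}, defined for all small $\e$, with spikes at $P_1,\dots,P_k$.
\end{thm}

Finally, we consider a variable field and no well at all. Let $\mathcal A$ be the Banach space of all $A\in C^2(\R^N,\R^N)$ with finite norm $|A(0)|+\|DA\|_\infty+\|D^2A\|_\infty$.

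\begin{thm}\label{thm4}
Let $N=2$, $s\in(0,\frac12)$ and $V\equiv1$. For every $A$ in a dense $G_\delta$ subset of $\mathcal A$, every $k\geq7$ and all $P_1,\dots,P_k\in\R^2$, there is a family of solutions of \eqref{P}, defined for all small $\e$, with spikes at $P_1,\dots,P_k$.
\end{thm}

Here the field need not have a critical point or a limit at infinity. Since empirical measures are dense, a diagonal argument gives a further consequence of Theorems \ref{thm1}, \ref{thm3} and \ref{thm4}. Every probability measure on $M$ (on $\R^2$ in the last case) is the weak limit of $|u_\e|^2/\|u_\e\|_2^2$ for some family of solutions.

Let us describe the mechanism. We use a Lyapunov--Schmidt reduction, as in \cite{CS,DDW,FW}, based on the nondegeneracy theorem of Frank, Lenzmann and Silvestre \cite{FLS}. For $A=0$ it is known that two distant spikes interact with an energy of order $\e^{N+2s}$ \cite{DDW}. We prove that, in a magnetic field, spikes at $P_i$ and $P_j$ with phases $\theta_i$ and $\theta_j$ interact with the energy
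$$
-\e^{N+2s}a_{ij}\cos\big(\e^{-1}\Theta(P_i,P_j)-\theta_i+\theta_j\big).
$$
For two spikes the phases absorb the oscillation. For three they cannot, because $\Theta(P_i,P_j)+\Theta(P_j,P_l)+\Theta(P_l,P_i)$ does not vanish: in a uniform field it is the flux through the triangle $P_iP_jP_l$. When there are enough spikes, these fluxes locally determine all the positions. The interaction then has wells of width $\e$ and depth $\e^{N+2s}$ in every open set of configurations.

The main analytic task is to show that these wells survive. The magnetic and electric corrections to the energy of a single spike are much larger than $\e^{N+2s}$, so we do not expand them. We estimate their \emph{variation} by transporting the exact profile from one point to a nearby one. We also need $a_{ij}\neq0$, which follows from the analyticity of the Fourier transform of $U$.

In a uniform field, $\Theta$ is the line integral of $A$ along the segment. Hence Theorems \ref{thm1}--\ref{thm3} hold equally for the gauge covariant version of the operator \cite{I}. Unlike \cite{A1}, we treat only power nonlinearities. We do not decide whether the condition on $\Delta V$ is needed when $N+2s=3$, nor do we prove that $s<\frac12$ is necessary in Theorem \ref{thm4}.

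Section 2 collects the tools. In Section 3 we perform the reduction and prove a general existence criterion. Theorems \ref{thm1}--\ref{thm3} are proved in Section 4, and Theorem \ref{thm4} in Section 5.

\section{preliminaries and functional setup}

Throughout, $A\in\mathcal A$ and $(V_1)$ holds with $V_1\leq1$. We put
$$
\gamma=N+2s,\qquad\jx=(1+|x|^2)^{1/2},\qquad\omega(x)=\jx^{-\gamma}.
$$
Then $\omega*\omega\leq C\omega$, and $\jx^\lambda\omega^2$ is integrable for $\lambda<N+4s$, in particular for $\lambda=2$. In double integrals, $K$ stands for $K(x-x')\,dx\,dx'$.

After a dilation, \eqref{P} becomes $Lu+V_\e u=|u|^{p-2}u$. Here $V_\e(x)=V(\e x)$, and $L$ is the fractional magnetic Laplacian with phase $\Theta_\e(x,x')=\e^{-1}\Theta(\e x,\e x')$. Let $H_\e$ be the real Hilbert space of all $u\in L^2(\R^N,\C)$ with
$$
\|u\|^2=\frac12\iint|u(x)-e^{i\Theta_\e(x,x')}u(x')|^2K+\int V_\e|u|^2<\infty,
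$$
and let $(\cdot,\cdot)$ be its scalar product. For $A=0$ and $V=1$ we obtain $H^s$, with norm $\|\cdot\|_0$ and scalar product $(\cdot,\cdot)_0$. Weak solutions are the critical points of
$$
J(u)=\frac12\|u\|^2-\frac1p\int|u|^p.
$$
The triangle inequality gives the diamagnetic inequality $\||u|\|_0\leq C\|u\|$. Hence $H_\e\subset L^2\cap L^{2^*_s}$, and $J''$ is uniformly continuous on bounded sets. Multiplication by a function $\eta$ has norm at most $C\|\eta\|_{W^{1,\infty}}$ on $H_\e$. All this is uniform in $\e$.

We denote by $L_r$ the bounded operator obtained from $L$ by replacing $K$ with $K_r=K1_{\{|z|>r\}}$. Thus $(u,v)=\lim_{r\to0}\Re\int(L_ru+V_\e u)\bar v$.

\begin{thm}[{\cite[Proposition 3.1, Theorems 3 and 4]{FLS}}]\label{FLS}
The quotient $\|v\|_0/\|v\|_p$ has a unique positive radial minimizer $U$ which solves $(-\Delta)^sU+U=U^{p-1}$. One has $U\in H^{2s+1}\cap C^\infty$ and $C^{-1}\omega\leq U\leq C\omega$. The kernel of $(-\Delta)^s+1-(p-1)U^{p-2}$ in $L^2$ is spanned by $\partial_1U,\dots,\partial_NU$.
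\end{thm}

Since $U>0$, the operator $(-\Delta)^s+1-U^{p-2}$ is nonnegative and its kernel is spanned by $U$.

Let $\G$ be the kernel of $((-\Delta)^s+V_1)^{-1}$. It is positive, belongs to $L^q$ for $1\leq q<N/(N-2s)$, and is $O(|x|^{-\gamma})$ at infinity \cite{FQT,FLS}. In particular $\G*\omega\leq C\omega$. The next lemma is a resolvent form of the Kato type inequality used in \cite{A1}.

\begin{lem}\label{kato}
If $u\in H_\e$ solves $Lu+V_\e u=f$ with $f\in L^2+L^{p/(p-1)}$, then $|u|\leq\G*|f|$.
\end{lem}

\begin{proof}
Write $L_r=\lambda_r-S_r$, where $\lambda_r=\int K_r$ and $|S_rf|\leq K_r*|f|$. The series
$$
(L_r+V_\e)^{-1}=\sum_{m\geq0}\big[(\lambda_r+V_\e)^{-1}S_r\big]^m(\lambda_r+V_\e)^{-1}
$$
is dominated term by term by the series with $A=0$ and $V=V_1$. As $r\to0$ the quadratic forms increase to the closed form $\|\cdot\|^2$, so the resolvents converge strongly \cite{Simon}. This proves the claim for $f\in L^2$. The general case follows by density.
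\end{proof}

\begin{lem}\label{decay}
There is $\delta_0>0$ with the following property. Let $\Omega=\sum_{j=1}^k\omega(\cdot-y_j)$ and $R\geq1$. Suppose that $0\leq v\leq\G*(av)+R\,\Omega$ and $\|v\|_2\leq R$, where $0\leq a\leq R$ and $a\leq\delta_0$ outside $\bigcup_jB_R(y_j)$. Then $v\leq C(R,k)\,\Omega$.
\end{lem}

\begin{proof}
Finitely many applications of Young's inequality give $\|v\|_\infty\leq C$. Hence $v\leq\delta_0\G*v+C\Omega$. Choose $\delta_0$ so that $\delta_0\G*\omega\leq\frac12\omega$ and $\delta_0\|\G\|_1\leq\frac12$, and iterate.
\end{proof}

The function $\widehat U(\xi)=\int U(x)e^{-i\xi\cdot x}dx$ is real, radial and continuous, and $\widehat U(0)>0$.

\begin{lem}\label{zeros}
The set $\{|\xi|:\widehat U(\xi)=0\}$ is closed and discrete.
\end{lem}

\begin{proof}
Let $\mathcal R=((-\Delta)^s+1)^{-1}$, whose kernel is at most $\G$, and put
$$
F(v,\lambda)=v-\mathcal R\big(|v|^{p-2}v+(1-\lambda)v\big).
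$$
The functions $U_\lambda(x)=\lambda^{1/(p-2)}U(\lambda^{1/(2s)}x)$ satisfy $F(U_\lambda,\lambda)=0$. By Theorem \ref{FLS} and the Fredholm alternative, $\partial_vF(U,1)$ is invertible on real radial functions, both in $L^2$ and in $H^s$. So, for $\lambda$ near $1$, $U_\lambda$ is the only such zero near $U$ in $H^s$.

Let $Y$ be the space of real radial functions with finite norm $\|v/U\|_\infty$. By the binomial series, $F$ is analytic near $(U,1)$ as a map from $Y\times\R$ to $Y$. Lemma \ref{decay} shows that $\partial_vF(U,1)$ is invertible on $Y$ as well. The analytic implicit function theorem gives an analytic curve of zeros in $Y$. By the equation this curve is continuous in $H^s$, so it is $U_\lambda$. As $Y\subset L^1$, the function $\lambda\mapsto\widehat U(\lambda^{-1/(2s)}\xi)$ is analytic near $1$ for each $\xi$. Hence $\widehat U$ is an analytic function of $|\xi|\in(0,\infty)$, and it is positive near the origin.
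\end{proof}

To move a profile to a point $y$ we use the operator $T_yw(x)=e^{i\Theta_\e(x,y)}w(x-y)$. We have
\begin{equation}\label{Q}
Q_y(w):=\|T_yw\|^2=\frac12\iint|w(x)-e^{i\vartheta_y(x,x')}w(x')|^2K+\int V(\e y+\e x)|w|^2,
\end{equation}
where $\vartheta_y(x,x')=\Theta_\e(y+x,y+x')+\Theta_\e(y+x',y)-\Theta_\e(y+x,y)$. With $a(x)=A(\e y+\e x)$, this reads
$$
\vartheta_y(x,x')=\Big[a\Big(\frac{x+x'}2\Big)-a\Big(\frac x2\Big)\Big]\cdot(x-x')+\Big[a\Big(\frac{x'}2\Big)-a\Big(\frac x2\Big)\Big]\cdot x'.
$$
The expression is linear in $a$ and antisymmetric in $(x,x')$. Therefore
\begin{equation}\label{phase}
|\vartheta_y|\leq C\e\varpi,\qquad|\vartheta_y-\vartheta_{y'}|\leq C\e^2|y-y'|\varpi,\qquad\mbox{where }\varpi=\min\{|x|,|x'|\}\,|x-x'|.
\end{equation}

\begin{lem}\label{integrals}
\begin{itemize}
\item[$(i)$] $\iint|w(x')|^2\min\{1,\e\varpi\}^2K\leq C\e^{2s}\int|x|^{2s}|w|^2$.
\item[$(ii)$] If $2s<\kappa\leq2$, then $\int\varpi^\kappa\omega(x')K(x-x')\,dx'\leq C\jx^{2\kappa-2s-\gamma}$.
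\end{itemize}
\end{lem}

\begin{proof}
For $(i)$, use $\varpi\leq|x'||x-x'|$ and integrate in $x$. For $(ii)$, let $|x|\geq1$. The region $|x'|\leq|x|/2$ and its complement contribute at most
$$
C|x|^{\kappa-\gamma}\int_{|x'|\leq|x|/2}|x'|^{\kappa-\gamma}dx'\qquad\mbox{and}\qquad C|x|^\kappa\int_{|x'|>|x|/2}|x'|^{-\gamma}|x-x'|^{\kappa-\gamma}dx'.
$$
Both integrals converge, since $2s<\kappa<N+4s$, and scaling gives the bound. For $|x|\leq1$ use $\varpi\leq|x-x'|$.
\end{proof}

\begin{lem}\label{weak}
Let $\e\to0$ along a sequence, with $y=y_\e$ and $V(\e y)\to1$. If $T_y\psi_\e$ is bounded in $H_\e$, then a subsequence of $\psi_\e$ converges to some $\psi\in H^s$ weakly in $L^2$, strongly in $L^2_{loc}$ and a.e., and $(T_y\psi_\e,T_yU)\to(\psi,U)_0$. In particular $\|J'(T_yU)\|\to0$.
\end{lem}

\begin{proof}
By \eqref{phase}, $\psi_\e$ is bounded in $H^s(B_R)$ for every $R$, which gives the subsequence. The differences $\psi_\e(x)-e^{i\vartheta_y}\psi_\e(x')$ are bounded in $L^2(K)$ and converge a.e., hence weakly, to $\psi(x)-\psi(x')$. The corresponding differences for $U$ converge strongly by Lemma \ref{integrals}$(i)$. So the scalar products converge. The last assertion follows from $(\psi,U)_0=\int U^{p-1}\Re\psi$.
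\end{proof}

\section{the reduced problem}

In this section $M$ is either the curve in $(V_2)$, or $M=\R^N$ with $V\equiv1$. We put $d=\dim M$. Fix a compact set $\mathcal K\subset M^k$ of configurations of distinct points, and $\rho>0$ such that their mutual distances exceed $10\rho$. The parameters of the reduction are phases $\theta_j\in\R$ and points $y_j$ with $|\e y_j-P_j|\leq\e$ for some $(P_1,\dots,P_k)\in\mathcal K$. All estimates are uniform in these parameters.

Let $\chi(x)=\chi_1(\e x/\rho)$, where $\chi_1\in C_c^\infty(B_2,[0,1])$ is radial and equals $1$ on $B_1$. Fix a radial $\chi_0\in C_c^\infty(B_1)$ with $0\leq\chi_0\not\equiv0$, and put $\zeta_0=i\chi_0U$ and $\zeta_l=\chi_0\partial_lU$ for $1\leq l\leq N$. With $T_j=e^{i\theta_j}T_{y_j}$, we define
$$
\HH=\Big\{u\in H_\e:\Re\int u\,\overline{T_j\zeta_l}=0\mbox{ for all }j,l\Big\},\qquad U_j=T_j(\chi U),\qquad W_0=\sum_jU_j.
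$$
The functions $U_j$ belong to $\HH$ and have disjoint supports. Lemma \ref{integrals}$(i)$ gives $\|U_j-T_jU\|\to0$. Hence $J'(U_j)\to0$ and $J'(W_0)=\sum_jJ'(U_j)\to0$.

\begin{lem}\label{LS}
There is $r_0>0$ such that, for small $\e$, the restriction $J|_\HH$ has exactly one critical point $u$ in the ball $\mathcal B=\{W\in\HH:\|W-W_0\|\leq r_0\}$. It has the following properties.
\begin{itemize}
\item[$(i)$] $\|u-W\|\leq C\|J'(W)\|_{\HH^*}$ for all $W\in\mathcal B$. In particular $\|u-W_0\|\to0$.
\item[$(ii)$] $|u|\leq C\sum_j\omega(\cdot-y_j)$, with $C$ independent of $\mathcal K$.
\item[$(iii)$] The function $E(y,\theta)=J(u)$ is $C^1$, and $J'(u)=0$ at its critical points.
\item[$(iv)$] If $k=1$, $W\in\HH$ and $\|W-W_0\|\to0$, then $J(u)\leq\max_{t>0}J(tW)$ for small $\e$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\mathcal P(\psi)=\int U^{p-2}\big((p-1)(\Re\psi)^2+(\Im\psi)^2\big)$. By the minimality of $U$, we have $\mathcal P(\psi)\leq\|\psi\|_0^2$ whenever $(\psi,U)_0=0$. By Theorem \ref{FLS} and the remark after it, equality holds only on the real span of $iU,\partial_1U,\dots,\partial_NU$. The form $\mathcal P$ is compact on $H^s$. Hence there is $c>0$ such that
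\begin{equation}\label{gap}
\mathcal P(\psi)\leq(1-c)\|\psi\|_0^2\qquad\mbox{if }(\psi,U)_0=0\mbox{ and }\Re\int\psi\bar\zeta_l=0\mbox{ for all }l.
\end{equation}

We claim that $J''(W_0)$ is uniformly positive definite on the orthogonal complement of $U_1,\dots,U_k$ in $\HH$. Otherwise there are unit vectors $\phi_\e$ in this space with $J''(W_0)[\phi_\e,\phi_\e]\leq o(1)$. Let $\psi_j$ be the limit of $T_j^{-1}\phi_\e$ given by Lemma \ref{weak}. It satisfies the constraints in \eqref{gap}, and $1\leq\sum_j\mathcal P(\psi_j)$. On the other hand, Fatou's lemma on the disjoint sets $B_R(y_j)\times B_R(y_j)$ and $B_R(y_j)$, with $R$ arbitrary, gives $\sum_j\|\psi_j\|_0^2\leq1$. This contradicts \eqref{gap}.

Since $J'(U_j)\to0$, we also have $J''(W_0)[U_j,\cdot]=-(p-2)(U_j,\cdot)+o(1)$. Thus $J''(W_0)$ is uniformly negative definite on the span of the $U_j$, and so it is uniformly invertible on $\HH$. Existence, uniqueness and $(i)$ now follow from the contraction principle and the uniform continuity of $J''$.

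For $(iv)$, choose $t=1+o(1)$ with $(tW-u,W_0)=0$. Taylor's formula at $u$ and the claim give $J(tW)\geq J(u)$.

Next, $u$ solves
\begin{equation}\label{proj}
Lu+V_\e u=|u|^{p-2}u+\sum_{j,l}c_{jl}T_j\zeta_l
\end{equation}
with real multipliers $c_{jl}$. They tend to zero, because $J'(u)\to0$. With $\Omega$ as in Lemma \ref{decay}, Lemma \ref{kato} gives $|u|\leq\G*|u|^{p-1}+C\Omega$. As $p<2^*_s$, finitely many applications of Young's inequality give $\|u\|_\infty\leq C$. Hence $|u|-\sum_jU(\cdot-y_j)\to0$ in $L^q$ for all $2\leq q<\infty$. Inserting this in the same inequality, we get $|u|\leq C\Omega+o(1)$ uniformly on $\R^N$. Then $(ii)$ follows from Lemma \ref{decay} with $a=|u|^{p-2}$.

Finally, $T_j\zeta_l\in L^2$ is a $C^1$ function of the parameters. By the implicit function theorem for \eqref{proj} and the constraints, so is $u\in H_\e$. Differentiating the constraints along a vector field $D$ in the parameter space, we find
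$$
DE=-\sum_{j,l}c_{jl}\,\Re\int u\,\overline{D(T_j\zeta_l)}.
$$
For $D=\partial_{\theta_j}$ we have $D(T_j\zeta_l)=T_j(i\zeta_l)$. For $D=\partial_{y_{j,m}}+A_m(\e y_j)\partial_{\theta_j}$ we have $D(T_j\zeta_l)=-T_j\partial_m\zeta_l+O(\e)$. Since $T_j^{-1}u\to U$ in $L^2(B_1)$, the matrix multiplying $(c_{jl})$ tends to an invertible diagonal matrix. This proves $(iii)$.
\end{proof}

For $k=1$ and $\theta_1=0$ we write $u=T_yw_y$ and $e(y)=J(u)$. Thus $|w_y|\leq C\omega$ and $Q_y(w_y-U)\to0$. Since $u\in\HH$, we have $Q_y(w_y)=\|w_y\|_p^p$. Hence $e(y)$ is the value at $w=w_y$ of
\begin{equation}\label{ray}
\max_{t>0}J(tT_yw)=\Big(\frac12-\frac1p\Big)\Big(\frac{Q_y(w)}{\|w\|_p^2}\Big)^{\frac p{p-2}}.
\end{equation}
The function $T_{y'}w_y$ satisfies the constraints at any other point $y'$. So Lemma \ref{LS}$(iv)$ and \eqref{ray} give the comparison
\begin{equation}\label{comp}
e(y')-e(y)\leq\Big(\frac12+o(1)\Big)\big(Q_{y'}(w_y)-Q_y(w_y)\big),\qquad\mbox{provided that }Q_{y'}(w_y-U)\to0.
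\end{equation}

We now compute the interaction. For $P\neq P'$ put
$$
\xi(P,P')=\nabla_1\Theta(P,P')-A(P),\qquad a(P,P')=K(P-P')\,\widehat U(\xi(P,P'))\,\widehat U(\xi(P',P)).
$$

\begin{lem}\label{expansion}
As $\e\to0$,
$$
E(y,\theta)=\sum_je(y_j)-\e^\gamma\sum_{i<j}a(\e y_i,\e y_j)\cos\big(\Theta_\e(y_i,y_j)-\theta_i+\theta_j\big)+o(\e^\gamma).
$$
\end{lem}

\begin{proof}
Let $u_j=T_jw_{y_j}$, $W_j=T_j(\chi w_{y_j})$ and $\eta=1-\chi(\cdot-y_j)$, so that $u_j-W_j=\eta u_j$. Expanding the squares, we obtain
$$
\|\eta u_j\|^2=(u_j,\eta^2u_j)+\frac12\iint(\eta(x)-\eta(x'))^2\,\Re\big(\overline{u_j(x)}e^{i\Theta_\e}u_j(x')\big)K.
$$
The function $\eta^2u_j$ vanishes on $B_1(y_j)$, so the first term equals $\int\eta^2|u_j|^p=O(\e^{2\gamma-N})$. The second term is at most
$$
C\int_{|x|\geq\rho/\e}\omega(x)\int\min\{1,\e|z|\}^2K(z)\,\omega(x+z)\,dz\,dx.
$$
Splitting at $|z|=|x|/2$ shows that the inner integral is at most $C\omega(x)$. As $2\gamma-N=\gamma+2s$, we conclude that $\|u_j-W_j\|^2\leq C\e^{\gamma+2s}$.

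Since $J'(u_j)[\eta u_j]=0$, it follows that $J(W_j)=e(y_j)+O(\e^{\gamma+2s})$. The $W_j$ have disjoint supports, so $W=\sum_jW_j$ belongs to $\mathcal B$ and $J'(W)=\sum_jJ'(W_j)$. Each $J'(u_j)$ vanishes on $\HH$, whence $\|J'(W)\|^2_{\HH^*}\leq C\e^{\gamma+2s}$. By Lemma \ref{LS}$(i)$,
$$
E(y,\theta)=J(W)+O(\e^{\gamma+2s})=\sum_je(y_j)+\sum_{i<j}(W_i,W_j)+O(\e^{\gamma+2s}).
$$

Again by the disjointness of the supports,
$$
(W_i,W_j)=-\Re\iint\overline{W_i(x)}\,e^{i\Theta_\e(x,x')}W_j(x')K.
$$
Put $x=y_i+z$, $x'=y_j+z'$, $P=\e y_i$ and $P'=\e y_j$. The kernel becomes $\e^\gamma K(P-P'+\e z-\e z')$, which is at most $C\e^\gamma$ on the supports. Locally uniformly in $(z,z')$, the total phase is
$$
\Theta_\e(y_i,y_j)-\theta_i+\theta_j+\xi(P,P')\cdot z-\xi(P',P)\cdot z'+o(1).
$$
Since $\chi w_{y_j}\to U$ in $L^1$, dominated convergence completes the proof.
\end{proof}

Let $t\mapsto\Gamma(t)$ be a regular parametrization of $M$, and put $\Phi_{ij}(t_1,\dots,t_k)=\Theta(\Gamma(t_i),\Gamma(t_j))$.

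\begin{defn}
A configuration of distinct points $P_j=\Gamma(t_j)$ is \emph{locked} if the following conditions hold at $(t_1,\dots,t_k)$.
\begin{itemize}
\item[$(L_1)$] $a(P_i,P_j)\neq0$ for all $i<j$.
\item[$(L_2)$] $\partial_{t_i}\partial_{t_j}\Phi_{ij}\neq0$ for all $i<j$.
\item[$(L_3)$] The linear forms $\Lambda_{ij}(h,\theta)=\nabla\Phi_{ij}\cdot h-\theta_i+\theta_j$, $i<j$, have no common zero $(h,\theta)\neq0$ in $\R^{dk}\times\R^k$ with $\theta_1=0$.
\end{itemize}
\end{defn}

Near $M/\e$ we use the coordinates $y(t,n)=\e^{-1}\Gamma(t)+\nu(t)n$, where the columns of $\nu(t)$ form a smooth orthonormal normal frame and $|n|\leq1$. If $M=\R^N$, then $\Gamma(t)=t$ and there is no variable $n$. We need two properties of the energy of a single spike.
\begin{itemize}
\item[$(F_1)$] There are $c>0$ and $\mu_\e\to0$ such that $e(y(t,0))\leq e(y(t,n))-c\e^2|n|^2+\mu_\e\e^2|n|$.
\item[$(F_2)$] For every $R>0$ one has $e(y(t',n))\leq e(y(t,n))+o(\e^\gamma)$, uniformly for $|t-t'|\leq R\e$ and $|n|^2\leq R(\mu_\e^2+\e^{\gamma-2})$.
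\end{itemize}

\begin{prop}\label{pin}
Assume $(F_1)$ and $(F_2)$. If there is a locked configuration in $M^k$, then for all small $\e$ there are at least $c\,\e^{-dk}$ solutions of the form given by Lemma \ref{LS}, with pairwise distinct moduli. If $(P_1,\dots,P_k)$ is a limit of locked configurations, then there is a family of solutions, defined for all small $\e$, with spikes at $P_1,\dots,P_k$.
\end{prop}

\begin{proof}
Fix a locked configuration, with parameter $t^0\in\R^{dk}$, coefficients $a_{ij}$ and linear forms $\Lambda_{ij}$. Choose $\alpha_{ij}\in\{0,\pi\}$ with $a_{ij}\cos\alpha_{ij}=|a_{ij}|$, and put $a_0=\min|a_{ij}|>0$. Let $O$ be a small ball around $t^0$ and let $\delta>0$ be small.

\emph{Step 1: equidistribution of the phases.} Let $\Psi=\sum_{i<j}q_{ij}\Phi_{ij}$, where the integers $q_{ij}$ are not all zero. We have $\partial_{t_i}\partial_{t_j}\Psi=q_{ij}\partial_{t_i}\partial_{t_j}\Phi_{ij}$. By $(L_2)$, some component of $\nabla\Psi$ has nonvanishing gradient in $O$. Hence $\nabla\Psi\neq0$ a.e. in $O$, and the image under $\Psi$ of Lebesgue measure on $O$ is absolutely continuous. By the Riemann--Lebesgue lemma, $\int_Oe^{i\Psi/\e}dt\to0$. Weyl's criterion then shows that the measure of
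$$
O_\e=\big\{t\in O:\mathrm{dist}\big(\e^{-1}\Phi_{ij}(t)-\alpha_{ij},2\pi\mathbb Z\big)\leq\delta\mbox{ for all }i<j\big\}
$$
tends to $(\delta/\pi)^{k(k-1)/2}|O|>0$.

\emph{Step 2: a critical point near each $t^*\in O_\e$.} By $(L_3)$, the set
$$
\mathcal D=\big\{(h,\theta):\theta_1=0,\ |\Lambda_{ij}(h,\theta)|\leq\pi/2\mbox{ for all }i<j\big\}
$$
is compact. For $(h,\theta)\in\mathcal D$ and $|n_j|\leq1$, let $y_j=y(t_j^*+\e h_j,n_j)$, and denote the reduced energy by $\mathcal E(h,\theta,n)$. Modulo $2\pi$,
$$
\Theta_\e(y_i,y_j)-\theta_i+\theta_j=\alpha_{ij}+\Lambda_{ij}(h,\theta)+O(\delta+\mathrm{diam}\,O+|n|+\e).
$$
So, if $O$ and $\delta$ are small enough, Lemma \ref{expansion} gives
\begin{equation}\label{model}
\Big|\mathcal E(h,\theta,n)-\sum_je(y_j)+\e^\gamma\sum_{i<j}|a_{ij}|\cos\Lambda_{ij}(h,\theta)\Big|\leq\e^\gamma\Big(\frac{a_0}4+C|n|+o(1)\Big).
\end{equation}

Let $(h,\theta,n)$ minimize $\mathcal E$. Comparing with $(h,\theta,0)$ and using $(F_1)$, we get $c\e^2|n|^2\leq C\mu_\e\e^2|n|+C\e^\gamma$. Hence $|n|^2\leq C(\mu_\e^2+\e^{\gamma-2})\to0$.

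Suppose that $(h,\theta)$ lies on the relative boundary of $\mathcal D$. Then one of the cosines in \eqref{model} vanishes, and $(F_2)$ yields
$$
\mathcal E(h,\theta,n)-\mathcal E(0,0,n)\geq\e^\gamma\Big(\frac{a_0}2-o(1)\Big)>0,
$$
which contradicts minimality. So the minimum is interior. Since $E$ is invariant under a common shift of the phases, we have found a critical point of $E$. By Lemma \ref{LS}$(iii)$ it gives a solution.

\emph{Step 3: conclusion.} For any fixed $R$, the set $O_\e$ contains at least $c\,\e^{-dk}$ points at mutual distance at least $R\e$. If $R$ is large, the corresponding vectors $(y_1,\dots,y_k)$ are at mutual distance at least $1$. As $|u|-\sum_jU(\cdot-y_j)\to0$ in $L^2$, the solutions have distinct moduli.

For the last assertion, apply Step 2 to a sequence of locked configurations converging to $(P_1,\dots,P_k)$, with balls $O$ whose radii tend to zero. Then let the index of the configuration tend to infinity slowly enough as $\e\to0$. Properties \eqref{spikes} follow from Lemma \ref{LS}$(i)$ and $(ii)$.
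\end{proof}

\section{uniform magnetic field}

In this section we assume \eqref{unif}, $(V_1)$ and $(V_2)$. We write $z\wedge z'=z_1z_2'-z_2z_1'$. Then
\begin{equation}\label{explicit}
\Theta(x,x')=A(x')\cdot x=\frac b2\,\Pi x'\wedge\Pi x,\qquad\vartheta_y=\Theta_\e=\e\Theta,\qquad|\xi(P,P')|=\frac{|b|}2|\Pi P-\Pi P'|.
\end{equation}
Thus $T_y$ is a magnetic translation and commutes with $L$. The proviso in \eqref{comp} holds automatically, and
\begin{equation}\label{diff}
Q_{y'}(w_y)-Q_y(w_y)=\int\big(V(\e y'+\e x)-V(\e y+\e x)\big)|w_y|^2dx.
\end{equation}
Differentiating $\nabla V(\Gamma)=0$ gives $D^2V(\Gamma)\Gamma'=0$. We first estimate how far $|w_y|^2$ is from the radial density $U^2$.

\begin{lem}\label{moment}
Let $m_\e=\sup_y\int\jx^2\big||w_y|^2-U^2\big|\,dx$. Then $m_\e\to0$. If $N\leq3$, then $\e^3m_\e=o(\e^\gamma)$.
\end{lem}

\begin{proof}
The first claim follows from $w_y\to U$ in $L^2$ and $|w_y|\leq C\omega$. It implies the second one when $\gamma\leq3$. So let $\gamma>3$ and $N\leq3$, and put $\kappa=\min\{2,2s+\frac25\}$.

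For $\Pi x\neq0$, the reflection of $\Pi x'$ across the line $\R\,\Pi x$ preserves $|x'|$ and $|x-x'|$ and changes the sign of $\Theta(x,x')$. Hence $\int\sin(\e\Theta)U(x')K_r(x-x')\,dx'=0$. Letting $r\to0$, we see that $J'(T_yU)$ is represented by $T_yf$, where
$$
f(x)=\big(V(\e y+\e x)-1\big)U(x)+\int\big(1-\cos(\e\Theta(x,x'))\big)U(x')K(x-x')\,dx'.
$$
We have $|V(\e y+\e x)-1|\leq C(\e\jx)^\kappa$ and $1-\cos(\e\Theta)\leq C(\e\varpi)^\kappa$. By Lemma \ref{integrals}$(ii)$, $|f|\leq C\e^\kappa\jx^{2\kappa-2s-\gamma}$. This weight lies in $L^2$, because $2\kappa<4s+N/2$. Lemma \ref{LS}$(i)$ now gives $\|w_y-U\|_2\leq C\e^\kappa$.

We insert this in the bound $m_\e\leq C\sup_y\int\jx^{2-\gamma}|w_y-U|$. If $N+4s>4$, then $\jx^{2-\gamma}\in L^2$ and $m_\e\leq C\e^\kappa$, where $\kappa>2s\geq\gamma-3$. In the remaining case $N=3$ and $s\leq\frac14$. Splitting the integral at $|x|=R$ gives $m_\e\leq C\e^\kappa R^{1/2}+CR^{-1}$. With $R=\e^{-2\kappa/3}$ we get $m_\e\leq C\e^{2\kappa/3}$, and $2\kappa/3>2s=\gamma-3$.
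\end{proof}

\begin{lem}\label{flat}
Property $(F_1)$ holds with $\mu_\e=C(m_\e+\e)$. Under the hypotheses of Theorem \ref{thm1}, $(F_2)$ holds as well.
\end{lem}

\begin{proof}
Take $y=y(t,n)$ and $y'=y(t,0)$. We have $\nabla V(\Gamma+z)=D^2V(\Gamma)z+O(|z|^2)$ and $|\int x|w_y|^2|\leq m_\e$. So \eqref{diff} equals
$$
-\e\int_0^1\!\!\int\nabla V(\Gamma+\e\tau\nu n+\e x)\cdot\nu n\,|w_y|^2dx\,d\tau=-\frac{\e^2}2\|w_y\|_2^2\,D^2V(\Gamma)[\nu n,\nu n]+O\big(\e^2(m_\e+\e)|n|\big).
$$
Together with \eqref{comp} and $(V_2)$, this proves $(F_1)$.

Now take $y=y(t,n)$ and $y'=y(t',n)$ as in $(F_2)$, and put $X(\tau)=\Gamma(\tau)+\e\nu(\tau)n$. Then \eqref{diff} equals
$$
\int_t^{t'}\!\!\int g(x)|w_y|^2dx\,d\tau,\qquad g(x)=\nabla V(X(\tau)+\e x)\cdot X'(\tau).
$$
It suffices to show that the inner integral is $o(\e^{\gamma-1})$. Since $D^2V(\Gamma)\Gamma'=0$, we have $|g|\leq C\e^2\jx^2$. By Lemma \ref{moment}, replacing $|w_y|^2$ with $U^2$ causes an error $O(\e^2m_\e)=o(\e^{\gamma-1})$.

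As $\gamma<5$, we can fix $\lambda$ with $\max\{2,\gamma-1\}<\lambda<\min\{4,N+4s\}$. The even part of $g$ differs from $g(0)+\frac12D^2g(0)[x,x]$ by at most $C\min\{|\e x|^2,|\e x|^4\}\leq C|\e x|^\lambda$. Since $U$ is radial,
$$
\int gU^2=\Big(\int U^2\Big)\frac d{d\tau}V(X)+\frac{\e^2}{2N}\Big(\int|x|^2U^2\Big)\frac d{d\tau}\Delta V(X)+o(\e^{\gamma-1}).
$$
By $(V_2)$, the first term is $O(\e^2|n|^2)$. This is $o(\e^{\gamma-1})$, by the bound on $n$ in $(F_2)$, Lemma \ref{moment} and $\gamma<5$. The second term is always $O(\e^2)$, which is enough if $\gamma<3$. If $\Delta V$ is constant on $M$, it is $O(\e^3|n|)=O(\e^2|n|^2+\e^4)=o(\e^{\gamma-1})$.
\end{proof}

\begin{lem}\label{dense}
If $(V_3)$ holds and $k\geq5$, then the locked configurations are dense in $M^k$.
\end{lem}

\begin{proof}
Put $z(t)=\Pi\Gamma(t)$ and $z_j=z(t_j)$. Let $\mathcal Q$ be the five-dimensional space of polynomials of degree at most two on $\R^2$, modulo constants. Given $k$ open intervals, we choose $t_1,\dots,t_k$ in them successively, so that
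\begin{itemize}
\item[$(a)$] $z_i\neq z_j$ and $a(P_i,P_j)\neq0$ for $i<j$, and $z_1,z_2,z_3$ are not collinear;
\item[$(b)$] $z'(t_j)\neq0$, and $z'(t_i)\wedge z'(t_j)\neq0$ for $i<j$;
\item[$(c)$] the functionals $q\mapsto(q\circ z)'(t_j)$, $1\leq j\leq5$, are linearly independent on $\mathcal Q$.
\end{itemize}
At each step, each requirement excludes a closed set of values of $t_j$. If this set contained an interval, the corresponding arc would be projected into a conic. For $(a)$ the conic is a point, a line, or a circle around $z_i$, by \eqref{explicit} and Lemma \ref{zeros}. For $(b)$ it is a line. For $(c)$ it is a level set of any nonzero $q\in\mathcal Q$ annihilated by the previous functionals. So the choice is possible by $(V_3)$. Conditions $(a)$ and $(b)$ give $(L_1)$ and $(L_2)$.

To check $(L_3)$, suppose that all $\Lambda_{ij}(h,\theta)$ vanish, and put $v_j=h_jz'(t_j)$. Summing around a triangle eliminates $\theta$. By \eqref{explicit}, the velocities $v_j$ therefore preserve the signed area of every triangle $z_iz_jz_l$ to first order.

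Let $Z$ be the affine vector field with $Z(z_j)=v_j$ for $j=1,2,3$. It preserves the area of $z_1z_2z_3$, so it is divergence free, and $Z=\nabla^\perp q$ for some $q\in\mathcal Q$. The velocities $v_j-Z(z_j)$ also preserve all the areas, and they vanish for $j\leq3$. For $j>3$, the triangles $z_1z_2z_j$ and $z_1z_3z_j$ show that $v_j-Z(z_j)$ is parallel to both $z_2-z_1$ and $z_3-z_1$. Hence it vanishes too, and
\begin{equation}\label{tangent}
h_jz'(t_j)=\nabla^\perp q(z_j),\qquad(q\circ z)'(t_j)=0\qquad\mbox{for all }j.
\end{equation}
By $(c)$ we get $q=0$. Thus $h=0$, and then all the $\theta_j$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Combine Proposition \ref{pin} with Lemmas \ref{flat} and \ref{dense}. The value of $\int|u|^p$ follows from Lemma \ref{LS}$(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $j$, and choose $\rho$ and $\chi$ as in Section 3. Let $u$ be the rescaled solution, $y_i=P_{i,\e}/\e$ and $w=T_{y_j}^{-1}u$. Then
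$$
Lw+\widetilde Vw=|w|^{p-2}w,\qquad|w|\leq C\Omega,
$$
where $\widetilde V(x)=V(P_{j,\e}+\e x)$ and $\Omega=\sum_i\omega(\cdot-y_i+y_j)$. In this proof $J$ and $\|\cdot\|$ refer to $\widetilde V$.

We first bound $\nabla w$. For $0<|h|\leq1$ put $\phi_h=(T_hw-w)/|h|$, where $T_hw(x)=e^{i\e A(h)\cdot x}w(x-h)$. Since $T_h$ commutes with $L$,
$$
|L\phi_h+\widetilde V\phi_h|\leq C\Omega^{p-2}|\phi_h|+C\Omega.
$$
Testing with $\phi_h$ gives $\|\phi_h\|\leq C+C\sum_i\|\phi_h\|_{L^2(B^i)}$, where $B^i$ is a ball of fixed large radius around $y_i-y_j$. On $B^i$ the quantity $\e|x|$ is bounded. Hence $\|\phi_h\|_{H^s(B^i)}\leq C\|\phi_h\|$ and $\|\phi_h\|_{H^{-1}(B^i)}\leq C$. Ehrling's lemma gives $\|\phi_h\|\leq C$, and then Lemmas \ref{kato} and \ref{decay} give $|\phi_h|\leq C\Omega$. In particular,
\begin{equation}\label{grad}
|w|+|\nabla w|\leq C\omega\qquad\mbox{in }B_{4\rho/\e}.
\end{equation}

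Let $v=\chi w$. Then $J'(v)\phi=\lim_{r\to0}\Re\int f_r\bar\phi$, where
$$
f_r(x)=\int(\chi(x)-\chi(x'))e^{i\Theta_\e(x,x')}w(x')K_r(x-x')\,dx'+(\chi-\chi^{p-1})|w|^{p-2}w(x).
$$
We claim that $|f_r|\leq C\e^\gamma$ in $B_{3\rho/\e}$. This is clear for the last term. If $|x|\leq\rho/(2\e)$, only points with $|x-x'|\geq\rho/(2\e)$ contribute to the integral, and the claim follows from $\|w\|_1\leq C$. Otherwise, the region $|x-x'|\geq1$ contributes at most $C(\omega*\Omega)(x)\leq C\e^\gamma$. For $|x-x'|<1$, \eqref{grad} gives
$$
(\chi(x)-\chi(x'))e^{i\Theta_\e}w(x')=w(x)\nabla\chi(x)\cdot(x-x')+O(\e^\gamma|x-x'|^2),
$$
and the odd term integrates to zero. This proves the claim.

The function $T_hv-v$ is supported in $B_{3\rho/\e}$, and it is $O(|h|)$ in $H_\e$ and in $L^1$. Hence
$$
\frac12\int\big(\widetilde V(x+h)-\widetilde V(x)\big)|v|^2=J(T_hv)-J(v)=O(\e^\gamma|h|+|h|^2).
$$
Letting $h\to0$ and using $\gamma>3$, we obtain
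\begin{equation}\label{force}
\int\nabla V(P_{j,\e}+\e x)|v|^2dx=O(\e^{\gamma-1})=o(\e^2).
\end{equation}

By \eqref{spikes} and \eqref{grad}, $\int\jx^2||v|^2-U^2|\to0$. Write $P_{j,\e}=\Gamma(t_\e)+z_\e$, with $z_\e\to0$ normal to $M$. Expanding \eqref{force} gives $D^2V(\Gamma)z_\e=o(\e)+O(|z_\e|^2)$, so that $z_\e=o(\e)$ by $(V_2)$. Moreover,
$$
\Gamma'\cdot\nabla V(\Gamma+z)=\tfrac12D^3V(\Gamma)[\Gamma',z,z]+O(\min\{|z|^2,|z|^3\}).
$$
Taking $z=z_\e+\e x$, we see that the tangential component of \eqref{force} reads
$$
\frac{\e^2}{2N}\Big(\int|x|^2U^2\Big)\,\Gamma'(t_\e)\cdot\nabla\Delta V(\Gamma(t_\e))=o(\e^2).
$$
The theorem follows as $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $t$ be the angle of rotation, and choose the frame $\nu$ equivariantly. Rotations preserve $J$ and the real span of $\zeta_0,\dots,\zeta_N$. Hence $e(y(t,n))$ does not depend on $t$, and $E$ is invariant under a common shift of $t_1,\dots,t_k$. So $(F_2)$ is trivial, while $(F_1)$ holds by Lemma \ref{flat}.

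Conditions $(L_1)$ and $(L_2)$ hold on a dense set, by \eqref{explicit} and Lemma \ref{zeros}. If all $\Lambda_{ij}(h,\theta)$ vanish, we obtain \eqref{tangent} as before. Now $(q\circ z)'$ is a trigonometric polynomial of degree at most two with at least five zeros, so it vanishes identically. Thus $q$ is a multiple of $|z|^2$, and all the $h_j$ are equal. In other words, $(L_3)$ holds on the subspace $h_1=0$.

We repeat the proof of Proposition \ref{pin}, adding the condition $h_1=0$ to the definition of $\mathcal D$. By the two invariances of $E$, the interior minimum is again a critical point.
\end{proof}

\section{variable magnetic field}

In this section $N=2$, $s<\frac12$, $V\equiv1$ and $M=\R^2$. Property $(F_1)$ is void. The next lemma gives $(F_2)$.

\begin{lem}\label{flat2}
Let $A\in\mathcal A$ and $R>0$. Then $e(y')\leq e(y)+o(\e^\gamma)$, uniformly for $|y-y'|\leq R$.
\end{lem}

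\begin{proof}
Fix $\kappa$ with $1+2s<\kappa<\min\{2,1+3s\}$. By Lemma \ref{integrals}$(ii)$ and the inequality $2\kappa-2s-2\gamma<-2$,
\begin{equation}\label{finite}
\iint\omega(x)\omega(x')\varpi^\kappa K<\infty.
\end{equation}
Write $w=w_y$ and $\sigma=\overline{w(x)}e^{i\vartheta_y}w(x')$, so that $|\sigma|\leq C\omega(x)\omega(x')$. From \eqref{Q}, \eqref{phase} and \eqref{finite},
$$
Q_y(w)=\||w|\|_0^2+\iint(|\sigma|-\Re\sigma)K,\qquad Q_y(U)\leq\|U\|_0^2+C\e^\kappa.
$$
By Lemma \ref{LS}$(iv)$ and \eqref{ray}, $Q_y(w)/\|w\|_p^2\leq Q_y(U)/\|U\|_p^2$. Since $U$ minimizes the nonmagnetic quotient, it follows that
\begin{equation}\label{defect}
\iint(|\sigma|-\Re\sigma)K\leq C\e^\kappa.
\end{equation}

Put $\beta=\vartheta_{y'}-\vartheta_y$. Then $|\beta|\leq C\e^2\varpi$ by \eqref{phase}, and Lemma \ref{integrals}$(i)$ shows that $Q_{y'}(w-U)\to0$. So \eqref{comp} applies, with
$$
Q_{y'}(w)-Q_y(w)=\iint\Re\big(\sigma(1-e^{i\beta})\big)K.
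$$
Where $\e\varpi>1$, the integrand is bounded in absolute value by $|\sigma||\beta|\leq C\e|\sigma|(\e\varpi)^\kappa$. Where $\e\varpi\leq1$, we use $(\Im\sigma)^2\leq2|\sigma|(|\sigma|-\Re\sigma)$ and $\beta^2\leq C\e^2(\e\varpi)^\kappa$ to bound it by
$$
|\Im\sigma||\beta|+\tfrac12|\sigma|\beta^2\leq\e(|\sigma|-\Re\sigma)+\e^{-1}|\sigma|\beta^2\leq\e(|\sigma|-\Re\sigma)+C\e|\sigma|(\e\varpi)^\kappa.
$$
By \eqref{finite} and \eqref{defect}, $|Q_{y'}(w)-Q_y(w)|\leq C\e^{1+\kappa}$. This proves the lemma, because $1+\kappa>2+2s=\gamma$.
\end{proof}

\begin{lem}\label{generic}
Let $k\geq7$, and suppose that the points $P_1,\dots,P_k$ and their midpoints $(P_i+P_j)/2$, $i<j$, are all distinct. Then the set of $A\in\mathcal A$ for which this configuration is locked is open and dense.
\end{lem}

\begin{proof}
Conditions $(L_1)$--$(L_3)$ involve only the values $A(P_j)$ and the $2$-jets of $A$ at the midpoints. The map from $A$ to these data is linear, continuous and onto. So it is enough to show that each condition defines an open dense set of data. Openness is clear.

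If $m$ is the midpoint of $P\neq P'$, then
$$
\nabla_1\Theta(P,P')=A(m)+\tfrac12DA(m)^T(P-P'),\qquad\nabla_2\Theta(P,P')=-A(m)+\tfrac12DA(m)^T(P-P').
$$
These two vectors can be prescribed arbitrarily, and independently for different pairs. Hence $(L_1)$ holds on a dense set, by Lemma \ref{zeros}. For each pair, $(L_2)$ fails on a proper linear subspace.

Condition $(L_3)$ fails on an algebraic set, so we only need one choice of data for which it holds. Take the indices modulo $k$. As $k\geq7$, the $3k$ pairs $\{j,j+1\}$, $\{j,j+2\}$, $\{j,j+3\}$ are distinct. For the pair $\{j,j+1\}$ let both gradients vanish. The corresponding equations make all the phases equal. For $l=1,2$ and the pair $\{j,j+1+l\}$, let the gradient in $P_j$ be the $l$-th coordinate vector, and let the other gradient vanish. The corresponding equations then give $h_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
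For each $k\geq7$, choose a countable dense subset of $(\R^2)^k$ consisting of configurations as in Lemma \ref{generic}. By Baire's theorem, all of them are locked for every $A$ in a dense $G_\delta$ subset of $\mathcal A$. For such $A$ the conclusion follows from Lemma \ref{flat2} and Proposition \ref{pin}.
\end{proof}

\end{document}
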